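\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\title{Sharp bounds on the distribution of alternation points\\ in Chebyshev approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the exact rates in Kadec's theorem on the alternation points of best uniform polynomial approximation. For every continuous function there are infinitely many degrees $n$ for which the largest gap between these points is $O(\log\log n/n)$. This improves Tashev's bound $O(\log n/n)$ and is best possible. For the discrepancy, we prove that Blatt's bound $O((\log n)^2/n)$ is best possible: the function $x\sin(1/x)$ has discrepancy at least of this order in every large degree. We also find the exact order of the discrepancy in a scale of smoothness classes; for analytic functions it is $1/n$.

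\noindent {\em Mathematics Subject Classification 2020}: 41A10, 41A25, 41A50, 30C15.

\noindent {\em Keywords:} Chebyshev approximation, alternation points, Kadec's theorem, discrepancy, logarithmic potential.
\end{abstract}

\section{Introduction}\label{sec:intro}

Best uniform approximations are usually recognized by the way their error oscillates, the model result being Chebyshev's alternation theorem. Let $\|\cdot\|$ be the supremum norm and $\cP_n$ the space of real polynomials of degree at most $n$. Throughout, $f:[-1,1]\to\R$ is continuous and not a polynomial, $p_n$ is its best approximation in $\cP_n$, and $E_n:=\|f-p_n\|>0$. For a function $q$ on $[-1,1]$ we write $q^\circ(\theta):=q(\cos\theta)$. The alternation theorem provides points $0\le\theta_0<\ldots<\theta_{n+1}\le\pi$ such that, with one choice of sign for all $j$,
$$(f-p_n)^\circ(\theta_j)=\pm(-1)^jE_n.$$
We call any such sequence $\Theta$ an {\it alternation set of order $n$}. There may be many of them.

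The theorem does not say where the points lie. Two quantities are used to compare them with the extremal points of the Chebyshev polynomial. The first is the {\it deviation}
$$\Delta(\Theta):=\max_{0\le j\le n+1}\left|\theta_j-\frac{j\pi}{n+1}\right|.$$
Up to a constant factor and a term $O(1/n)$, it is the discrepancy of the points $\cos\theta_j$ with respect to the arcsine distribution. The second is the {\it largest gap} $\Gamma(\Theta)$, the length of the longest open arc of $\T:=\R/2\pi\mathbb Z$ containing none of the points $\pm\theta_j$. The subject began in 1960 with the following result of Kadec.

\begin{theorem}[{cf. \cite{Kad60}}]
For any $f$, any alternation sets $\Theta_n$ of order $n$ and any $\eps>0$,
$$\liminf_{n\to\infty}n^{\frac12-\eps}\Delta(\Theta_n)=0.$$
\end{theorem}

Lorentz \cite{Lor84} showed that one has to pass to a subsequence, even for entire functions. The problem is therefore to find the best rates which can be guaranteed for infinitely many $n$. Tashev \cite{Tas81} obtained
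$$\Gamma(\Theta_n)=O\left(\frac{\log n}{n}\right)$$
along a subsequence; see \cite{KroSaf88,BKGS89} for complex and rational counterparts. Blatt \cite{Bla92} deduced from his discrepancy theorem for simple zeros that, along a subsequence,
$$\Delta(\Theta_n)=O\left(\frac{(\log n)^2}{n}\right).$$
Accounts of this theory are given in \cite{Bla95,AndBla02}, and Kadec returned to the topic in the problem note \cite{Kad02}. Totik \cite{Tot93} found the sharp form of Blatt's discrepancy theorem for an individual polynomial. This does not decide the question for alternation points, where a lower bound requires a single function which behaves badly in {\it every} large degree. To our knowledge, neither of the two rates has been improved or shown to be optimal.

In this paper we settle both questions. The exact order for the largest gap is $\log\log n/n$ (Corollary~\ref{all} and Theorem~\ref{gap-lb}). The exact order for the deviation is $(\log n)^2/n$, and it is attained by $x\sin(1/x)$ (Theorem~\ref{chirp}). More generally, when the errors decay by a constant factor about every $K(n)$ degrees, the exact order for the deviation is $(\log K(n))^2/n$ (Theorem~\ref{classes}).

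Kadec's method rests on the sign changes of $p_{n+1}-p_n$. Our gap estimate uses all the differences $p_{n+k}-p_n$, $1\le k\le n$, together, each of them forcing one and the same potential to be almost convex on a range of scales. The tools for counting zeros are developed in Section~\ref{sec:zeros}, the upper and lower bounds are proved in Section~\ref{sec:main}, and some consequences are collected in Section~\ref{sec:rem}.

The letters $C$ and $c$ denote positive absolute constants which may change between occurrences, and $\log^+x:=\max(\log x,0)$.

\section{Counting zeros with logarithmic potentials}\label{sec:zeros}

Let $\cT_m$ be the space of real trigonometric polynomials of degree at most $m$. We shall use Bernstein's inequalities $\|T'\|\le m\|T\|$ and $|T(\theta+\ii y)|\le e^{m|y|}\|T\|$ for $T\in\cT_m$. We shall also use Jackson's theorem: a function on $\T$ with Lipschitz constant $M$ is within $CM/m$ of an element of $\cT_m$, which may be taken even if the function is even. Integrals without limits are over $\T$.

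Denote by $\Lambda$ the operator which multiplies the $k$'th Fourier coefficient by $|k|$. It is symmetric and annihilates constants, and $\Lambda\psi$ is the derivative of the conjugate function $\widetilde\psi$. For smooth $\psi$,
\begin{equation}\label{kernel}
\Lambda\psi(\theta)=\frac1{4\pi}\,\mathrm{p.v.}\!\int\frac{\psi(\theta)-\psi(u)}{\sin^2\frac{\theta-u}2}\,du.
\end{equation}
The next identity is standard in the theory of Erd\H os--Tur\'an inequalities; compare \cite{Sou19}.

\begin{proposition}\label{jensen}
Let $T\in\cT_m$ be nonzero. There is a positive measure $\mu_T$ on $\T$, with mass at least $1$ at each real zero of $T$, such that for all smooth $\psi$,
$$\int\psi\,d\mu_T=\frac m\pi\int\psi-\frac1\pi\int\log|T|\cdot\Lambda\psi.$$
\end{proposition}

\begin{proof}
Let $m'$ be the degree of $T$. Factoring $T$ and reflecting its zeros into the closed unit disc, we see that $|T(\theta)|$ is a constant times a product of $2m'$ factors $|1-re^{\ii(\theta-\alpha)}|$ with $0<r\le1$. Each real zero $\alpha$ gives a factor with $r=1$. Since $\log|1-re^{\ii u}|=-\sum_{l\ge1}r^l\cos(lu)/l$ in $L^2$, the number
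$$\frac1{2\pi}\int\psi-\frac1\pi\int\log|1-re^{\ii(\theta-\alpha)}|\,\Lambda\psi(\theta)\,d\theta$$
is the Poisson integral of $\psi$ at $re^{\ii\alpha}$, which is $\psi(\alpha)$ if $r=1$. Take $\mu_T$ to be the sum of these $2m'$ probability measures and of $\frac{m-m'}\pi\,d\theta$.
\end{proof}

The singularities of $\log|T|$ will be removed by averaging. For all $x\in\R$ we have
\begin{equation}\label{avg}
-1\le\frac12\int_{-1}^1\log|x-s|\,ds\le\log(1+|x|).
\end{equation}
Given $0\le\theta_0<\ldots<\theta_{n+1}\le\pi$, we call the $2(n+1)$ disjoint open arcs $\pm(\theta_j,\theta_{j+1})$ {\it cells}.

\begin{proposition}\label{measure}
Let $Q\in\cT_m$ be even, with $(-1)^jQ(\theta_j)\ge1$ for all $j$. Then there are an even function $V$ with $\|V\|\le1+\log\|Q\|$ and an even positive measure $\nu$, giving mass at least $1$ to each cell, such that for all smooth $\psi$,
\begin{equation}\label{nu}
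\int\psi\,d\nu=\frac m\pi\int\psi-\frac1\pi\int V\Lambda\psi.
\end{equation}
If $m=n+1$, then $\nu$ gives mass exactly $1$ to each cell and has no other mass.
\end{proposition}

\begin{proof}
Let $V$ and $\nu$ be the averages of $\log|Q-s|$ and of $\mu_{Q-s}$ over $s\in(-1,1)$. Each $Q-s$ has a zero in each cell. The bound on $V$ follows from \eqref{avg}, and \eqref{nu} follows from Proposition~\ref{jensen}. By \eqref{nu}, the measure $\nu$ is even and has total mass $2m$, which gives the last statement.
\end{proof}

For the lower bounds we need to know that a polynomial which is small on an interval loses oscillations nearby.

\begin{notation}
Fix a smooth nondecreasing function $\kappa$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For $0<t\le\frac12$ and $|\theta|\le\pi$ put
$$\beta_t(\theta):=\kappa\left(\frac\theta t\right)-\kappa\left(\frac\theta{2t}\right).$$
\end{notation}

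Thus $\beta_t$ is a smooth function on $\T$ with values in $[0,1]$, support in $[t,4t]$ and total variation $2$. From \eqref{kernel} we get $|\Lambda\beta_t(\theta)|\le Ct/(t^2+\theta^2)$ for $|\theta|\le\pi$, and
\begin{equation}\label{beta}
\int|\Lambda\beta_t|\le C,\qquad \Lambda\beta_t\le0\ \text{ outside }[t,4t],\qquad \Lambda\beta_t\le-\frac ct\ \text{ on }[-2t,-t].
\end{equation}

\begin{proposition}\label{deficit}
Let $R\in\cT_n$ with $\|R\|\le3$, let $0<t\le\frac12$ and $\frac1{nt}\le\eta\le1$, and assume that
$$\int_{-2t}^{-t}R^2\le\eta^2t.$$
Let $(y_i)$ be a finite, possibly empty, increasing sequence in $[t,4t]$ along which $R$ alternates in sign and $|R|\ge\frac12$. Then
$$\sum_i\beta_t(y_i)\le\frac n\pi\int\beta_t-c\log\frac1\eta+C.$$
\end{proposition}

\begin{proof}
There is a $T\in\cT_n$ with $\|T\|\le\frac32$, $T\ge\frac12$ on $[t,4t]$ and $|T|\le C\eta$ on $[-2t,-t]$. Indeed, if $\eta$ is below a suitable absolute constant, apply Jackson's theorem to a $\frac1t$-Lipschitz function $\T\to[0,1]$ equal to $1$ on the first interval and to $0$ on the second. Otherwise take $T:=1$.

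For $|s|<1$, the polynomial $R-sT/3$ has a zero between any two consecutive $y_i$'s. It vanishes identically for at most one $s$, and for all other $s$ the bound on the variation of $\beta_t$ gives
$$\sum_i\beta_t(y_i)\le3+\int\beta_t\,d\mu_{R-sT/3}.$$
Let $W$ be the average of $\log(|R-sT/3|/4)$ over $s\in(-1,1)$. By Proposition~\ref{jensen},
$$\sum_i\beta_t(y_i)\le3+\frac n\pi\int\beta_t-\frac1\pi\int W\Lambda\beta_t.$$
We have $W\le0$ everywhere, $W\ge-C$ on $[t,4t]$ by \eqref{avg}, and $W\le\log(|R|+C\eta)$ on $[-2t,-t]$. Hence, by \eqref{beta}, the concavity of the logarithm and the Cauchy--Schwarz inequality,
$$-\int W\Lambda\beta_t\le C+\frac ct\int_{-2t}^{-t}W\le C+c\log\left(\frac1t\int_{-2t}^{-t}|R|+C\eta\right)\le C+c\log\eta,$$
as required.
\end{proof}

\section{Main results}\label{sec:main}

We begin with the upper bounds. For $K\ge2$, we say that a degree $n\ge1$ is {\it $K$-regular} for $f$ if
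$$E_{n+k}\le e^{-k/K}E_n\quad\text{for all }k\in\{1,\ldots,n\}.$$

\begin{lemma}\label{select}
For every $f$, infinitely many $n$ are $n(\log n)^2$-regular.
\end{lemma}

\begin{proof}
Otherwise there is a sequence $(n_i)$ with $3\le n_i<n_{i+1}\le2n_i$ and
$$\log\frac{E_{n_i}}{E_{n_{i+1}}}<\frac{n_{i+1}-n_i}{n_i(\log n_i)^2}\le8\int_{n_i}^{n_{i+1}}\frac{dx}{x(\log x)^2}.$$
The right-hand sides have a finite sum, which contradicts $E_n\to0$.
\end{proof}

The next lemma is a Bernstein--Szeg\H o inequality in a strip. For related local inequalities, see \cite{Tao26}.

\begin{lemma}\label{spacing}
Let $n$ be $K$-regular with $K\le\sqrt n$, and let $\Theta$ be an alternation set of order $n$. Then for all $i<j$,
$$\pi(j-i)\le(n+12K)(\theta_j-\theta_i)+C.$$
\end{lemma}

\begin{proof}
Put $R:=(p_{2n}-p_n)^\circ/E_n$ and $\eps:=e^{-\sqrt n}$. As $E_{2n}\le\eps E_n$, we have $\|R\|\le1+\eps$, and $R$ alternates on $\Theta$ with absolute values at least $1-\eps$.

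Set $d:=\lceil K\rceil$, $h:=\frac1{2d}$ and $n_l:=\min(n+ld,2n)$. Then $R$ is the sum over $l\ge0$ of the polynomials $(p_{n_{l+1}}-p_{n_l})^\circ/E_n$, which have norm at most $2e^{-l}$ and degree at most $n+(l+1)d$. Therefore
$$|R(\theta+\ii h)|\le\sum_{l\ge0}2e^{-l}e^{nh+(l+1)/2}\le9e^{nh}.$$
Let $\mathcal G(w):=\log|w+\sqrt{w^2-1}|\le\log(2|w|+1)$ be the Green function of the complement of $[-1,1]$, extended by zero, and put $R_1:=R/(1+\eps)$. The function $\mathcal G\circ R_1$ is continuous, periodic and subharmonic. It vanishes on $\R$ and is at most $nh+3$ on $\R+\ii h$. By the maximum principle,
$$\mathcal G(R_1(\theta+\ii y))\le(n+6d)y\qquad(0\le y\le h).$$
Dividing by $y$ and letting $y\to0$, we get $|R_1'|/\sqrt{1-R_1^2}\le n+6d$ at all real points where $|R_1|<1$. These are all but finitely many points of $\T$. Integration over a cell gives
$$(n+6d)(\theta_{l+1}-\theta_l)\ge\pi-2\arccos\frac{1-\eps}{1+\eps}\ge\pi-4\sqrt\eps.$$
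We sum over $i\le l<j$ and use $d\le2K$ and $(n+1)\sqrt\eps\le C$.
\end{proof}

\begin{theorem}[{upper bounds}]\label{upper}
Let $n$ be $K$-regular for $f$. Then every alternation set $\Theta$ of order $n$ satisfies:
\begin{enumerate}[(i)]
\item $n\Delta(\Theta)\le C(\log K)^2$;
\item $\displaystyle n\Gamma(\Theta)\le C\log^+\frac Kn+C\log\left(2+\frac{\log K}{1+\log^+(n/K)}\right)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $1\le k\le n$, the polynomial $Q_k:=\pm(p_{n+k}-p_n)^\circ/(E_n-E_{n+k})$, with the appropriate sign, satisfies $(-1)^jQ_k(\theta_j)\ge1$ and
$$\|Q_k\|\le\frac{E_n+E_{n+k}}{E_n-E_{n+k}}\le\coth\frac k{2K}\le1+\frac{2K}k.$$
Let $\nu_k$ and $V_k$ be given by Proposition~\ref{measure} with $m:=n+k$. Then
\begin{equation}\label{Vk}
\|V_k\|\le3+\log^+\frac Kk,
\end{equation}
and $\nu_1$ consists of exactly one unit of mass in each cell.

\medskip\noindent (i) We use a smoothing argument in the manner of Ganelius \cite{Gan54}. Put
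$$S(\theta):=\pi\nu_1((0,\theta])-(n+1)\theta$$
for $0\le\theta\le2\pi$, and extend $S$ periodically. Then $S(\theta_j)=j\pi-(n+1)\theta_j$, so it suffices to bound $\|S\|$. Since $\nu_1$ is even, $S$ has mean zero. By \eqref{nu}, its distributional derivative is $-\Lambda V_1$. Thus $S=-\widetilde{V_1}$ almost everywhere.

If $K>\sqrt n$, put $h:=1/n$. The positivity of $\nu_1$ gives $S(\theta+t)-S(\theta)\ge-2$ for $0\le t\le h$. If $K\le\sqrt n$, put $h:=1/K$. An arc of length $t\le h$ splits into at most two arcs, each inside $[0,\pi]$ or $[-\pi,0]$, and each of these meets at most two cells besides those it contains. Lemma~\ref{spacing} then gives $S(\theta+t)-S(\theta)\le C$.

Let $b$ be a fixed smooth probability density supported in $[0,1]$, and set $b_h(t):=b(t/h)/h$. In both cases $S(\theta)$ lies, up to an additive constant, between the two averages $\int S(\theta\pm t)b_h(t)\,dt$. Since $|\widetilde{b_h}(t)|\le C/(h+|t|)$ for $|t|\le\pi$, we obtain
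\begin{equation}\label{S}
\|S\|\le C+\|V_1\|\int|\widetilde{b_h}|\le C+C\|V_1\|\log\frac2h.
\end{equation}
As $1/h\le K^2$, statement (i) follows from \eqref{Vk}.

\medskip\noindent (ii) Put
$$\ell:=1+\log^+\frac Kn,\qquad H:=1+\log^+\frac nK,\qquad m:=\left\lceil\log_2\left(2+\frac{\log K}H\right)\right\rceil.$$
We have to show that $n\Gamma\le C(\ell+m)$, where $\Gamma:=\Gamma(\Theta)$. Let $\xi$ be the midpoint of a largest gap, and set
$$\rho(\theta):=\left|\sin\frac{\theta-\xi}2\right|,\qquad\rho_0:=\sin\frac\Gamma4\ge\frac\Gamma{2\pi}.$$
The gap is the set $\{\rho<\rho_0\}$, and its $\nu_1$-measure is at most $1$. For $s\in\R$ put
$$y(s):=2\operatorname{arsinh}e^s\le2e^s,\qquad\psi_s:=\frac12\log(e^{2s}+\rho^2).$$
With $y=y(s)$ we have $\psi_s(\theta)=\frac y2-\log2+\log|1-e^{-y+\ii(\theta-\xi)}|$. Hence $\Lambda\psi_s$ is half the difference between $1$ and a Poisson kernel of mean $1$, so $\int|\Lambda\psi_s|\le2\pi$. By \eqref{nu},
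\begin{equation}\label{pot}
\left|\int\psi_s\,d\nu_k-(n+k)(y(s)-2\log2)\right|\le2\|V_k\|.
\end{equation}
In particular, the function
$$\Phi(s):=(n+1)(y(s)-2\log2)-\int\psi_s\,d\nu_1$$
satisfies $|\Phi|\le C\log K$ on $\R$. We shall show that a large gap makes $\Phi$ steep, and that its slope can decrease only slowly afterwards.

\medskip\noindent{\bf Claim 1.} There is an absolute constant $C_1\ge1$ such that $\nu_1\{\rho\le t\}\le C_1nt$ whenever $nt\ge\ell$.

\smallskip\noindent{\bf Proof of the claim:} Let $s:=\log t$. The function $\psi_{s+1}-\psi_s$ is nonnegative, and it is at least $\frac12$ on the arc $\{\rho\le t\}$. By \eqref{pot} and \eqref{Vk} with $k=n$, this arc has $\nu_n$-measure at most $C(nt+\ell)$. Comparing cell by cell, its $\nu_1$-measure exceeds its $\nu_n$-measure by at most $2$.\hfill$\blacksquare$

\medskip
Put $G:=n\rho_0/(5C_1)$. It suffices to show that $G\le C(\ell+m)$, so we may assume $G\ge\ell$. Claim 1 then applies to all $t\ge\rho_0$, and integration by parts gives $\int_{\{\rho\ge\rho_0\}}\rho^{-2}\,d\nu_1\le2C_1n/\rho_0$. Consequently, for $r=e^s\le G/n$,
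\begin{equation}\label{steep}
\Phi'(s)=\frac{2(n+1)r}{\sqrt{1+r^2}}-\int\frac{r^2}{r^2+\rho^2}\,d\nu_1\ge\sqrt2\,nr-1-\frac{2C_1nr^2}{\rho_0}\ge nr-1.
\end{equation}

\medskip\noindent{\bf Claim 2.} For every $\sigma\in\R$, the restriction of $\Phi$ to $(-\infty,\sigma]$ is the sum of a convex function, a $2$-Lipschitz function, and a function bounded in absolute value by $C\max(\ell,\sigma+\log K)$.

\smallskip\noindent{\bf Proof of the claim:} Take $k:=\min(n,\lceil e^{-\sigma}\rceil)$. Since $\nu_k$ has mass at least $1$ in each cell, we may write $\nu_k=\nu'+\nu''$ with both measures positive, where $\nu'$ consists of exactly one unit of mass in each cell. By \eqref{pot},
$$\Phi(s)=\left(\int\psi_s\,d\nu''+2(k-1)\log2\right)+\int\psi_s\,d(\nu'-\nu_1)+e(s),$$
where $|e(s)|\le2\|V_k\|+(k-1)y(s)$. The first term is convex, because $\psi_s(\theta)$ is convex in $s$. The function $\partial_s\psi_s=e^{2s}/(e^{2s}+\rho^2)$ has total variation at most $2$ on $\T$, so a cell by cell comparison shows that the second term is $2$-Lipschitz. Finally, $(k-1)y(s)\le2$ for $s\le\sigma$, and $\|V_k\|\le3+\max(\ell,\sigma+\log K)$ by \eqref{Vk}.\hfill$\blacksquare$

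\medskip
Define points $s_i$, with differences $L_i:=s_{i+1}-s_i$, by
$$s_1:=\log\frac Gn,\qquad s_0:=s_1-1,\qquad s_2:=\max(s_1,-\log K)+2,\qquad L_{i+1}:=2L_i\quad(i\ge1).$$
For all $i\ge0$ we have $L_{i+1}\ge L_i\ge2^i$ and $s_{i+2}-s_2\le4L_i$. Moreover, $s_2+\log K\le1+\ell+\log G$. Let $D_i:=(\Phi(s_{i+1})-\Phi(s_i))/L_i$. Claim 2 with $\sigma:=s_{i+2}$ yields
$$D_i\le D_{i+1}+4+\frac{C(L_i+\ell+\log G)}{L_i}\le D_{i+1}+C+C2^{-i}(\ell+\log G).$$
By \eqref{steep}, $D_0\ge G/e-1$. The definition of $s_2$ gives $H\le L_1+\log G\le L_1(1+\log G)$, so the bound on $|\Phi|$ implies
$$D_m\le\frac{C\log K}{2^{m}L_1}\le C(1+\log G).$$
Summing over $0\le i<m$, we get $G\le C(m+\ell+\log G)$, and hence $G\le C(m+\ell)$.
\end{proof}

Together with Lemma~\ref{select}, this gives the new gap estimate, and it recovers Blatt's estimate along the same degrees.

\begin{corollary}\label{all}
For every $f$ there are infinitely many $n$ such that all alternation sets $\Theta$ of order $n$ satisfy
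$$\Gamma(\Theta)\le C\,\frac{\log\log n}n\qquad\text{and}\qquad\Delta(\Theta)\le C\,\frac{(\log n)^2}n.$$
\end{corollary}

We now show that neither bound can be improved, starting with the first.

\begin{theorem}[{sharpness for gaps}]\label{gap-lb}
There is an $f$ such that, for all large $n$, every alternation set $\Theta$ of order $n$ satisfies
$$\Gamma(\Theta)\ge c\,\frac{\log\log n}n.$$
\end{theorem}

\begin{proof}
Let $I_j:=[\frac1j-\pi j^22^{-j},\frac1j]$. Choose $j_0$ so that, for $j\ge j_0$, the interval $I_j$ lies in $(0,\pi)$, to the left of $I_{j-1}$ and at distance at least $\frac1{2j^2}$ from it. Define a continuous $f$ by
$$f^\circ(\theta):=\frac1j\sin\left(2^j\left(\theta-\frac1j\right)\right)\qquad(\theta\in I_j,\ j\ge j_0),$$
and $f^\circ:=0$ on the rest of $[0,\pi]$.

Let $n$ be large, and put $m:=\lfloor\log_2n\rfloor$, $d:=\lceil\log_2m\rceil$ and $J:=m+d$, so that $nm/2\le2^J\le2nm$. The part $F_0$ of $f^\circ$ carried by the intervals $\pm I_j$ with $j\le m-d$ has Lipschitz constant at most $2n/m^2$. Take $q\in\cP_n$ with $\|F_0-q^\circ\|\le Cm^{-2}$, and set $P:=(p_n-q)^\circ$. Then
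$$E_n\le\|f-q\|\le\frac1J+\frac{Cd}{m^2},\qquad\|P\|\le\frac3m,\qquad(f-p_n)^\circ=f^\circ-F_0-P+O(m^{-2}).$$
Hence $P\ge-Cd/m^2$ at the maxima of $f^\circ$ on $I_J$, and $P\le Cd/m^2$ at the minima. By Bernstein's inequality, $P$ varies by $O(m^{-2})$ over a period $2\pi2^{-J}$. It follows that $|P|\le Cd/m^2$ on $I_J$. Comparing the error at a maximum and at an adjacent minimum, we also get $E_n\ge\frac1J-Cm^{-2}$.

Put $r:=\lfloor\frac15\log m\rfloor$ and $h:=\frac1{20n}$. Interpolate $P$ by an algebraic polynomial in $\theta$ at the $r$ nodes $\frac1J-ih$, $0\le i<r$, which lie in $I_J$. Each $\theta\in[\frac1J,\frac1J+rh]$ is within $2rh$ of all the nodes, so Lagrange's formula with remainder gives
$$|P(\theta)|\le\frac{Cd}{m^2}\sum_{i=0}^{r-1}\frac{(2r)^{r-1}}{i!\,(r-1-i)!}+\frac{n^r\|P\|(2rh)^r}{r!}\le\frac{Cd}{m^2}(4e)^r+\frac3m\left(\frac e{10}\right)^r.$$
Since $(4e)^r\le\sqrt m$, this is $o(1/m)$. Both $f^\circ$ and $F_0$ vanish on $[\frac1J,\frac1J+rh]$, so $|(f-p_n)^\circ|<E_n$ there. Thus $\Gamma(\Theta)\ge rh$.
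\end{proof}

The lower bounds on the deviation come from applying Proposition~\ref{deficit} at many scales. The losses add up, because they all occur on the same side of one point.

\begin{lemma}\label{criterion}
There is an absolute constant $\eta_0\in(0,1)$ with the following property. Let $q\in\cP_n$, and put $g:=(f-q)^\circ$ and $P:=(p_n-q)^\circ$. Let $0<a<b\le\frac12$, $0<\xi<\pi-4b$ and $\frac1{na}\le\eta\le\eta_0$. Assume that:
\begin{enumerate}[(i)]
\item $\|g\|\le2E_n$, and $|g|\le E_n/2$ on $[\xi+a,\xi+4b]$;
\item $\int_{\xi-2t}^{\xi-t}P^2\le\eta^2E_n^2\,t$ for all $t\in[a,b]$.
\end{enumerate}
Then every alternation set $\Theta$ of order $n$ satisfies
$$n\Delta(\Theta)\ge c\log\frac1\eta\log\frac ba-C.$$
\end{lemma}

\begin{proof}
Put $R:=P/E_n$. By (i), $\|R\|\le3$, and $R$ alternates with absolute values at least $\frac12$ along the points of $\Theta$ in $[\xi+a,\xi+4b]$. Let $L:=\lfloor\log_2(b/a)\rfloor+1$ and $\psi(\theta):=\sum_{i=0}^{L-1}\beta_{2^ia}(\theta-\xi)$. We apply Proposition~\ref{deficit} to $R(\xi+\cdot)$ with each $t=2^ia$. If $\eta_0$ is small enough, we get
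$$\sum_j\psi(\theta_j)\le\frac n\pi\int\psi-cL\log\frac1\eta.$$
The sum defining $\psi$ telescopes, so $\psi$ has total variation $2$; its support lies in $(0,\pi)$. For $\theta\in[0,\pi]$, the number of $\theta_j\le\theta$ differs from $(n+1)\theta/\pi$ by at most $1+(n+1)\Delta(\Theta)/\pi$. Integration by parts therefore gives
$$\sum_j\psi(\theta_j)\ge\frac{n+1}\pi\int\psi-2-\frac{2(n+1)}\pi\Delta(\Theta).$$
The two inequalities imply the result.
\end{proof}

We recall the principle of non-stationary phase in the form which we need.

\begin{lemma}\label{phase}
Let $a,\lambda>0$, and let $w$ be a smooth function supported in an interval of length at most $2\pi$, with $|w^{(r)}|\le A_ra^{-r}$ for $r\ge0$. Let $\phi$ be real and smooth near the support of $w$, and assume that on this support $|\phi'|\ge\lambda$ and $|\phi^{(r+1)}|\le A_r\lambda a^{-r}$ for $r\ge1$. Then $|\int_\R we^{\ii\phi}|\le B_M(\lambda a)^{-M}$ for every integer $M\ge1$, where $B_M$ depends only on $M$ and on the $A_r$'s.
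\end{lemma}

\begin{proof}
The $r$'th derivative of $1/\phi'$ is $O(\lambda^{-1}a^{-r})$. Integrate by parts $M$ times.
\end{proof}

\begin{theorem}[{sharpness for the deviation}]\label{chirp}
Let $f(x):=x\sin(1/x)$, with $f(0):=0$. For all large $n$, every alternation set $\Theta$ of order $n$ satisfies
$$\Delta(\Theta)\ge c\,\frac{(\log n)^2}n.$$
\end{theorem}

\begin{proof}
We write all functions in the variable $u:=\theta-\frac\pi2$. Then $f^\circ$ becomes the even $\pi$-periodic function
$$F(u):=\sin u\cdot\sin\Psi(u),\qquad\Psi(u):=\frac1{\sin u}.$$
The local frequency $|\Psi'|=\cos u/\sin^2u$ decreases on $(0,\frac\pi2]$. Let $\zeta$ be the point where it equals $n$, so that $\zeta\sim n^{-1/2}$, and put $a:=n^{-0.7}$ and $b:=n^{-0.6}$. Since $\Psi''\ge cn^{3/2}$ on $[\zeta/2,2\zeta]$, we have
\begin{equation}\label{freq}
\begin{aligned}
|\Psi'|&\le n-cn^{0.8}&&\text{on }[\zeta+\tfrac a2,\pi-\zeta-\tfrac a2],\\
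|\Psi'|&\ge n+cn^{0.8}&&\text{on }[\tfrac\zeta2,\zeta-\tfrac a2].
\end{aligned}
\end{equation}
On both intervals, for $r\ge1$ and with $A_r$ depending only on $r$,
\begin{equation}\label{der}
|\Psi^{(r+1)}|\le A_rn^{1+r/2}\le A_rn^{0.8}a^{-r}.
\end{equation}

We first construct $q$. Let $\chi$ be a smooth even $\pi$-periodic function with values in $[0,1]$, equal to $0$ for $|u|\le\zeta+\frac a2$ and to $1$ for $\zeta+a\le|u|\le\frac\pi2$, whose $r$'th derivative is $O_r(a^{-r})$. The $k$'th Fourier coefficient of $\chi F$ is a combination, with bounded coefficients, of the integrals $\int_0^\pi\chi(u)\sin u\,e^{\ii(\pm\Psi(u)-ku)}\,du$. For $|k|>n$, by \eqref{freq} and \eqref{der}, Lemma~\ref{phase} applies to these with $\lambda:=|k|-n+cn^{0.8}$. As $n^{0.8}a=n^{0.1}$, the absolute values of the coefficients with $|k|>n$ have sum $O(n^{-10})$. The $n$'th Fourier sum of $\chi F$ is even in $\theta$, so it equals $q^\circ$ for some $q\in\cP_n$. In the notation of Lemma~\ref{criterion},
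\begin{equation}\label{g}
g=(1-\chi)F+O(n^{-10}),\qquad E_n\le\|g\|\le\zeta+2a,\qquad\|P\|\le2\|g\|\le1.
\end{equation}

Next, fix $t\in[a,b]$. Let $w$ be smooth, with values in $[0,1]$, supported in $[\zeta-3t,\zeta-\frac t2]$ and equal to $1$ on $[\zeta-2t,\zeta-t]$, with $r$'th derivative $O_r(t^{-r})$. For $j\ge0$, define $u_j\in(0,\frac\pi2)$ by $\Psi(u_j)=\frac\pi2+j\pi$, and put $\omega_j:=\pi w(u_j)/|\Psi'(u_j)|\ge0$.

\medskip\noindent{\bf Claim.} If $A\in\cT_{2n+2}$ and $B\in\cT_{n+1}$ have norm at most $2$, then
$$\sum_j\omega_jA(u_j)=\int wA+O(n^{-10}),\qquad\sum_j(-1)^j\omega_jB(u_j)=O(n^{-10}).$$

\noindent{\bf Proof of the claim:} By Poisson summation in the variable $\Psi-\frac\pi2$, the two sums are equal to
$$\sum_{l\text{ even}}\int wA\,e^{\ii l(\Psi-\pi/2)}\qquad\text{and}\qquad\sum_{l\text{ odd}}\int wB\,e^{\ii l(\Psi-\pi/2)}.$$
Expand $A$ and $B$ into exponentials $e^{\ii ku}$; there are $O(n)$ of them, with bounded coefficients. In every term with $l\ne0$ we have $|k|\le|l|(n+1)$, so $|l\Psi'+k|\ge c|l|n^{0.8}$ on the support of $w$, by \eqref{freq}. By \eqref{der} and Lemma~\ref{phase}, such a term is $O_M((|l|n^{0.1})^{-M})$. It remains to take $M$ large and to sum.\hfill$\blacksquare$

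\medskip
When $\omega_j\ne0$, the error of best approximation at $u_j$ is $(-1)^j\sin u_j-P(u_j)+O(n^{-10})$, and its square is at most $E_n^2$. We multiply by $\omega_j$, sum, and apply the claim to $A=1$, $A=\sin^2u+P^2$ and $B=P\sin u$. This gives
$$\int w\cdot(\sin^2u+P^2)\le E_n^2\int w+O(n^{-10}).$$
Here $t\le\int w\le3t$, and $\sin^2u\ge\zeta^2(1-Cn^{-0.1})$ on the support of $w$. By \eqref{g}, $E_n^2\le\zeta^2(1+Cn^{-0.2})$. We conclude that $E_n\sim\zeta$ and that
$$\int_{\zeta-2t}^{\zeta-t}P^2\le Cn^{-0.1}E_n^2\,t.$$
In view of \eqref{g}, Lemma~\ref{criterion} applies with $\xi:=\frac\pi2+\zeta$ and $\eta:=Cn^{-0.05}$. Since $b/a=n^{0.1}$, the theorem follows.
\end{proof}

Our last theorem shows that Theorem~\ref{upper}(i) has the right dependence on $K$ over the whole range from power decay to geometric decay of the errors.

\begin{theorem}[{exact order in smoothness classes}]\label{classes}
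There is an absolute constant $K_0\ge2$ with the following property. Let $K:[1,\infty)\to[K_0,\infty)$ be nondecreasing, with $K(x)/x$ nonincreasing. Put $\lambda_n:=\sum_{j=1}^n1/K(j)$, and let $\mathcal A_K$ be the class of those $f$ for which $E_n=O(e^{-\lambda_n})$. Then:
\begin{enumerate}[(i)]
\item for every $f\in\mathcal A_K$, infinitely many $n$ are $4K(n)$-regular, and for these $n$ every alternation set of order $n$ satisfies $n\Delta(\Theta)\le C(\log K(n))^2$;
\item there is an $f\in\mathcal A_K$ such that, for all large $n$, every alternation set of order $n$ satisfies $n\Delta(\Theta)\ge c(\log K(n))^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Note that $K(2x)\le2K(x)$ and $K(x)\le K(1)x$, so $\lambda_n\to\infty$.

\medskip\noindent (i) The positive sequence $E_ne^{\lambda_n/2}$ tends to $0$, so infinitely many of its terms dominate all later ones. For such $n$ and $1\le k\le n$,
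$$E_{n+k}\le e^{-k/(2K(2n))}E_n\le e^{-k/(4K(n))}E_n.$$
Now apply Theorem~\ref{upper}.

\medskip\noindent (ii) Choose a positive integer $N_0$ with $4\lceil K(x)^{4/5}\rceil\le x$ for all $x\ge N_0$. Put $\alpha_0:=1$ and, for $j\ge1$,
$$w_j:=K(N_{j-1})^{-1/5},\qquad d_j:=\lceil w_j^{-4}\rceil,\qquad N_j:=N_{j-1}+4d_j,\qquad\alpha_j:=\alpha_{j-1}e^{-\sqrt{w_j}}.$$
By taking $K_0$ large, we make all the $w_j$'s smaller than any prescribed absolute constant. We have $N_j\le2N_{j-1}$ and $w_j/2\le w_{j+1}\le w_j$. Also $\lambda_{N_j}-\lambda_{N_{j-1}}\le4d_jw_j^5\le\sqrt{w_j}$, whence
\begin{equation}\label{alpha}
\alpha_j\le e^{\lambda_{N_0}-\lambda_{N_j}}\to0.
\end{equation}

Place intervals $I_j=[\xi_j-w_j,\xi_j+w_j]$ end to end in $[1,2]$, starting from $1$ and returning to $1$ whenever the next one does not fit. Let $\chi_j$ be the even function on $\T$ whose restriction to $[0,\pi]$ is the trapezoid which vanishes outside $[\xi_j-w_j,\xi_j]$ and equals $1$ on $[\xi_j-w_j+w_j^2,\xi_j-w_j^2]$. By Jackson's theorem there is an even $T_j\in\cT_{d_j}$ with $\|T_j-\chi_j\|\le Cw_j^2$. Define
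$$f^\circ(\theta):=\sum_{i\ge1}\alpha_iT_i(\theta)\cos N_i\theta.$$
Fix $j\ge3$, and write $w,\alpha,N,T,\xi$ for $w_j,\alpha_j,N_j,T_j,\xi_j$. Let $g$ be the sum of the terms with $i\ge j-1$.

\medskip\noindent{\bf Claim.} We have $\sum_{i\ge j-1}\alpha_i|T_i|\le\alpha(1+C\sqrt w)$ on $\T$, and $g=\alpha T\cos N\theta+O(\alpha w)$ on $\pm I_j$.

\smallskip\noindent{\bf Proof of the claim:} Since $\alpha_i\sqrt{w_i}\le\alpha_{i-1}-\alpha_i$, replacing all the $T_i$'s by the $\chi_i$'s produces an error of at most $C\sum_{i\ge j-1}\alpha_iw_i^2\le Cw\alpha_{j-2}\le C\alpha w$.

Suppose that $j-1\le i<i'$ and that the interiors of $I_i$ and $I_{i'}$ meet. Then $I_i,\ldots,I_{i'}$ cover $[1,\frac32]$, so $\sum_{l=i+1}^{i'}w_l\ge\frac18$. As $w_l\le w$ in this sum,
$$\alpha_{i'}/\alpha_i\le e^{-1/(8\sqrt w)}\le w.$$
Thus, at any point, the coefficients $\alpha_i$ of the nonvanishing $\chi_i$'s decrease geometrically with ratio at most $w$. Their sum is at most $\alpha_{j-1}/(1-w)\le\alpha(1+C\sqrt w)$. The interior of $I_j$ does not meet $I_{j-1}$, so there the terms with $i\ne j$ contribute at most $2\alpha w$. Continuity and evenness extend this to $\pm I_j$.\hfill$\blacksquare$

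\medskip
By the claim and \eqref{alpha}, the series converges uniformly. Given a large $n$, choose $j$ so that
$$N_{j-2}+d_{j-2}\le n<N_{j-1}+d_{j-1}.$$
Then $w^{-4}\le n$, $n+3d_j<N$ and $K(n)\le2w^{-5}$. The terms with $i\le j-2$ add up to $q^\circ$ for some $q\in\cP_n$, so $g=(f-q)^\circ$ and
$$E_n\le\|g\|\le\alpha(1+C\sqrt w).$$
By \eqref{alpha}, this gives $E_n=O(e^{-\lambda_n})$.

Put $P:=(p_n-q)^\circ$, and consider the seminorm given by $\|A\|_N^2:=\frac\pi N\sum_{k=0}^{2N-1}A(k\pi/N)^2$. The underlying quadrature rule is exact on $\cT_{2N-1}$, and $\sum_k(-1)^kB(k\pi/N)=0$ for $B\in\cT_{N-1}$. Therefore $A:=\alpha T^2\cos N\theta-TP$ satisfies
$$\|A\|_N^2=\alpha^2\int T^4+\int T^2P^2.$$
On the other hand, $A=T\cdot(f-p_n)^\circ-T\cdot(g-\alpha T\cos N\theta)$. By the claim, and since $|T|\le Cw^2$ outside $\pm I_j$, we have $|A|\le(E_n+C\alpha w)|T|+C\alpha w^2$. Both $\|T\|_N^2=\int T^2$ and $\int T^4$ equal $2w(1+O(w))$. Hence
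$$2w\alpha^2(1-Cw)+\int T^2P^2\le2w(E_n+C\alpha w)^2.$$
It follows that $E_n\ge\alpha(1-Cw)>0$, so $f$ is not a polynomial, and that $\int T^2P^2\le CE_n^2w^{3/2}$.

Take $a:=w^{5/4}$ and $b:=w/4$. For $t\in[a,b]$ we have $T\ge\frac12$ on $[\xi-2t,\xi-t]$, so
$$\int_{\xi-2t}^{\xi-t}P^2\le Cw^{1/4}E_n^2\,t.$$
By the claim, $|g|\le C\alpha w$ on $[\xi,\xi+w]$. Lemma~\ref{criterion} therefore applies with $\eta:=Cw^{1/8}$ and gives $n\Delta(\Theta)\ge c(\log w)^2-C$. For $K_0$ large enough, this is at least $c(\log K(n))^2$.
\end{proof}

\section{Further remarks}\label{sec:rem}

It is worth seeing where the gain over the earlier bounds comes from. If only $p_{n+1}-p_n$ is used, then \eqref{S} is available only with $h=1/n$, and one gets the estimate $n\Delta(\Theta)\le C\log K\log n$ of Blatt's type. The later approximants allow one to replace $\log n$ by $\log K$, and Theorem~\ref{classes} shows that nothing more can be gained. For gaps, they show that the slope of $\Phi$ loses only a bounded amount, apart from a summable error, each time the range of the logarithmic scale $s$ is doubled. About $\log\log n$ doublings are needed in the general case.

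\begin{remark} \rm
A function analytic on $[-1,1]$ belongs to $\mathcal A_K$ for some constant $K$. Hence its deviation is $O(1/n)$ along a subsequence, and this order is attained. The choice $K(x):=K_0\log(ex)$ gives a class whose exact order is $(\log\log n)^2/n$. The choice $K(x):=K_0x^{1-\eps}$, with $0<\eps<1$, shows that the worst order $(\log n)^2/n$ occurs even for infinitely differentiable functions with stretched exponential decay of the errors.
\end{remark}

\begin{remark} \rm
Gaps respond to smoothness much sooner. If $E_n=O(\exp(-n^\delta))$ for some $\delta>0$, then $f\in\mathcal A_K$ with $K(x):=K_0x^{1-\eps}$ for any $0<\eps<\min(\delta,1)$. Theorems~\ref{classes}(i) and \ref{upper}(ii) then give $\Gamma(\Theta)=O(1/n)$ along a subsequence. The function of Theorem~\ref{gap-lb} has $E_n$ of order $1/\log n$, and we leave open whether the order $\log\log n/n$ is also attained by a H\"older continuous function.
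\end{remark}

Finally, one might hope that alternation points, at least along a subsequence, are about as good for interpolation as the Chebyshev points, whose Lebesgue constants grow logarithmically. Theorem~\ref{chirp} rules this out.

\begin{proposition}
Let $f(x):=x\sin(1/x)$. For all large $n$ and every alternation set of order $n$, the Lebesgue constant $\mathcal L$ on $[-1,1]$ of Lagrange interpolation at $\cos\theta_0,\ldots,\cos\theta_{n+1}$ is at least $n^c$.
\end{proposition}

\begin{proof}
The element of $\cP_{n+1}$ which takes the value $(-1)^j$ at $\cos\theta_j$ has norm at most $\mathcal L$. Proposition~\ref{measure} and the proof of \eqref{S} with $h=1/n$ give $n\Delta(\Theta)\le C(1+\log\mathcal L)\log n$. The conclusion follows from Theorem~\ref{chirp}.
\end{proof}

\end{document}
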